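\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,esint,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\VV}{V^p_\nu(\Omega\,|\,\BR^d)}
\newcommand{\TT}{\mathscr{T}^p_\nu(\Omega^c)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Robust nonlocal trace spaces for all isotropic L\'evy measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

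\begin{abstract}
We give an explicit description of the exterior trace space of the nonlocal Sobolev space associated with an arbitrary rotation invariant $p$-L\'evy measure on $\BR^d$, where $d\ge2$ and $1<p<\infty$. The trace operator and a linear extension operator are bounded by constants that do not depend on the measure. No density, monotonicity or scaling condition is required, and the boundary of the domain may be Lipschitz or fractal. For the fractional kernel the estimates are uniform in the full range $s\in(0,1)$. On Lipschitz domains the trace norms converge to the norm of $W^{1-1/p,p}(\partial\Omega)$ whenever the measures concentrate at the origin.
\end{abstract}
\maketitle

\section{Introduction}

To solve the Dirichlet problem
\[
-\Delta_pu=0\text{ in }\Omega,\qquad u=g\text{ on }\partial\Omega
\]
by minimizing the energy, one has to know which data $g$ have an extension of finite energy. For bounded Lipschitz domains Gagliardo \cite{Gag} showed that these are exactly the functions in $W^{1-1/p,p}(\partial\Omega)$.

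The nonlocal counterpart of this problem is
\[
\mathrm{p.v.}\int_{\BR^d}|u(x)-u(x+h)|^{p-2}\big(u(x)-u(x+h)\big)\,\nu(\mathrm dh)=0\text{ in }\Omega,\qquad u=g\text{ on }\Omega^c .
\]
Here $\nu$ is a $p$-L\'evy measure, i.e.\ a Borel measure on $\BR^d\setminus\{0\}$ that integrates $1\wedge|h|^p$. The energy space $\VV$ consists of the measurable functions $u:\BR^d\to\BR$ for which
\[
\|u\|_{\VV}^p:=\|u\|_{L^p(\Omega)}^p+[u]_\nu^p,\qquad
[u]_\nu^p:=\int_{\BR^d}\int_\Omega|u(x+h)-u(x)|^p\di x\,\nu(\mathrm dh),
\]
is finite. For symmetric $\nu$, the term $[u]_\nu^p$ agrees up to a factor between $1$ and $2$ with the usual integral over $(\Omega^c\times\Omega^c)^c$.

For the fractional kernel $\nu(\mathrm dh)\asymp s(1-s)|h|^{-d-sp}\di h$, $p=2$ and $C^{1,1}$-domains, Grube and Hensiek \cite{GH} found an explicit trace space on $\Omega^c$. Their estimates are uniform for $s\in(s_\star,1)$ with $s_\star>0$, and their space converges to $H^{1/2}(\partial\Omega)$ as $s\to1-$. Grube and Kassmann \cite{GK} extended this to $1<p<\infty$ and Lipschitz domains. Both works are tied to the fractional kernel. The energies, in contrast, converge to the local energy along every normalized family of radial kernels that concentrates at the origin, see \cite{BBM,Fog1}. This suggests the following question.

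\medskip
\textbf{Question:} Is there an explicit space of functions on $\Omega^c$, defined for every rotation invariant $p$-L\'evy measure $\nu$, such that
\begin{enumerate}[(i)]
\item restriction maps $\VV$ into it, with a bound independent of $\nu$,
\item it admits a linear extension operator into $\VV$, with a bound independent of $\nu$,
\item its norm converges to that of $W^{1-1/p,p}(\partial\Omega)$ as $\nu$ concentrates at the origin?
\end{enumerate}
We show that the answer is yes.

\subsection{Main results}
Let $d\ge2$ and, unless stated otherwise, $1<p<\infty$. Our only assumption on the measure is
\begin{equation}\label{A}\tag{A}
\nu\text{ is rotation invariant and }\int_{\BR^d}(1\wedge|h_1|^p)\,\nu(\mathrm dh)=1 .
\end{equation}
The integral is comparable to $\int(1\wedge|h|^p)\,\nu(\mathrm dh)$. Hence every nonzero rotation invariant $p$-L\'evy measure has a multiple that satisfies \eqref{A}.

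For a nonempty bounded open set $\Omega$ we write $d_x:=\dist(x,\partial\Omega)$ and $R:=\diam\Omega$. Given $\theta\in(0,1]$, we call $\Omega$ \emph{$\theta$-regular} if there are $\varepsilon_0,\delta_0\in(0,1)$ with the following properties.
\begin{enumerate}
\item[(D1)] Any $x,y\in\Omega$ with $0<|x-y|<\delta_0$ are joined by an arc in $\Omega$ of length at most $|x-y|/\varepsilon_0$ whose points $z$ satisfy $d_z\ge\varepsilon_0|x-z||y-z|/|x-y|$.
\item[(D2)] The $(d-\theta)$-dimensional Hausdorff measure $\sigma$ on $\partial\Omega$ satisfies $\varepsilon_0r^{d-\theta}\le\sigma(B_r(\xi))\le r^{d-\theta}/\varepsilon_0$ for $\xi\in\partial\Omega$ and $0<r\le R$.
\item[(D3)] For $\xi\in\partial\Omega$ and $0<r\le R$ the set $B_r(\xi)\setminus\Omega$ contains a ball of radius $\varepsilon_0r$.
\end{enumerate}
Condition (D1) is due to Jones \cite{Jones}. Bounded Lipschitz open sets are $1$-regular. The von Koch snowflake is $\theta$-regular with $\theta=2-\log4/\log3$.

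Set $\alpha:=\theta/p\in(0,1)$. For $r>0$ and $x\in\Omega^c$ let
\begin{gather*}
\Phi(r):=\int_{\BR^d}\Big(1\wedge\frac{|h_1|^p}{r^p}\Big)\nu(\mathrm dh),\qquad
K(r):=\int_{\{|h_1|\le r\}}\frac{|h_1|^p}{r^p}\,\nu(\mathrm dh),\qquad
\kappa(x):=\nu(\Omega-x).
\end{gather*}
From these we build a weight on $\Omega^c$, an interaction profile and a distance-like function:
\begin{equation}\label{eq:weights}
\mu(x):=\frac{2\,\kappa(x)}{\Phi(d_x\wedge R)^{1-\alpha}},\qquad
F(r):=\frac{K(r)}{r^d\,\Phi(r)^{2\alpha}},\qquad
\rho(x,y):=(|x-y|+d_x+d_y)\wedge R .
\end{equation}
We also write $\mu$ for the measure $\1_{\Omega^c}(x)\mu(x)\di x$. It takes the place of the surface measure.

\begin{definition}
The space $\TT$ consists of the measurable functions $g:\Omega^c\to\BR$ for which $\|g\|^p_{\TT}:=\|g\|_{L^p(\mu)}^p+[g]^p_{\TT}$ is finite, where
\[
[g]^p_{\TT}:=\int_{\Omega^c}\int_{\Omega^c}|g(x)-g(y)|^p\,F(\rho(x,y))\,\mu(\mathrm dx)\,\mu(\mathrm dy).
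\]
\end{definition}

Neither $\VV$ nor $\TT$ sees the values of a function on $\{x\in\Omega^c\mid\kappa(x)=0\}$. In both spaces we identify functions whose difference has norm zero.

\begin{theorem}\label{th:main}
Let $\Omega$ be $\theta$-regular and $1<p<\infty$. There is a constant $C=C(d,p,\Omega)$ such that the following holds for every $\nu$ satisfying \eqref{A}.
\begin{enumerate}
\item The trace $\Tr u:=u|_{\Omega^c}$ satisfies
\[
\|\Tr u\|_{\TT}\le C\|u\|_{\VV}\quad\text{for all }u\in\VV.
\]
\item There is a linear operator $\Ext:\TT\to\VV$, given by \eqref{eq:ext} below, with
\[
\|\Ext g\|_{\VV}\le C\|g\|_{\TT}\quad\text{for all }g\in\TT.
\]
\item $\Tr\circ\Ext=\mathrm{id}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem applies to integrable and compactly supported kernels, to kernels of order zero such as $|h|^{-d}\1_{B_1}(h)$, and to arbitrary superpositions of fractional kernels. It also applies to singular measures, for instance the uniform distribution on a sphere. For $p=2$ it covers every isotropic pure jump L\'evy process. The case $p=1$ is treated for Lipschitz sets in Proposition \ref{prop:p1}.
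\end{remark}

For the fractional kernel we obtain estimates without a lower bound on $s$.

\begin{corollary}\label{cor:frac}
Let $\Omega$ be $\theta$-regular and let $\nu(\mathrm dh)=c_s|h|^{-d-sp}\di h$ be normalized by \eqref{A}, so that $c_s\asymp s(1-s)$. Then $F(r)=s\,r^{-d-s(p-2\theta)}$ and
\[
\mu(x)\asymp(1-s)\,\frac{(d_x\wedge1)^{s(p-\theta)}}{(1+d_x)^{d-1}}\Big(\frac1{d_x^{sp}}-\frac1{(1+d_x)^{sp}}\Big).
\]
These comparisons and the estimates of Theorem \ref{th:main} are uniform in $s\in(0,1)$.
\end{corollary}

If $\theta=1$ and $s\ge s_\star>0$, then $\mu(x)$ is comparable to $(1-s)d_x^{-s}(1+d_x)^{-d-s(p-1)}$, and we recover the trace spaces of \cite{GK} and \cite{GH}. With the norms of those works the lower bound on $s$ cannot be dropped. Indeed, the function $u=1$ has energy norm $|\Omega|^{1/p}$, while the last weight has mass of order $1/s$ as $s\to0+$.

Our second theorem settles part (iii) of the question. We denote the classical trace operator by $\gamma$.

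\begin{theorem}\label{th:conv}
Let $\Omega$ be a bounded Lipschitz open set and $1<p<\infty$. Let $\nu_n$ satisfy \eqref{A} and $\nu_n(\{|h|>t\})\to0$ for every $t>0$. Let $\mu_n$ be the corresponding weights. Then, for all $u\in W^{1,p}(\BR^d)$,
\[
\|\Tr u\|_{L^p(\mu_n)}\to\|\gamma u\|_{L^p(\partial\Omega)},\qquad
[\Tr u]^p_{\mathscr T^p_{\nu_n}(\Omega^c)}\to\int_{\partial\Omega}\int_{\partial\Omega}\frac{|\gamma u(x)-\gamma u(y)|^p}{|x-y|^{d+p-2}}\,\sigma(\mathrm dx)\,\sigma(\mathrm dy).
\]
\end{theorem}

\subsection{Related literature}
Dyda and Kassmann \cite{DK} described the exterior traces for the fractional kernel on a wide class of rough open sets. The quantity $|x-y|+d_x+d_y$ already appears in their work. Their trace norm does not converge to a norm on $\partial\Omega$ as $s\to1-$.

Bogdan, Grzywny, Pietruska-Pa{\l}uba and Rutkowski \cite{BGPR} proved a Douglas identity for $p=2$ and strictly positive, radially nonincreasing kernels with additional smoothness and scaling properties. Their interaction kernel is defined through the Poisson kernel. In \cite[Theorem 2.6]{BGPR} they estimated it on $C^{1,1}$-sets under upper and lower scaling conditions, with constants that depend on $\nu$. These estimates use the scale functions of Pruitt \cite{Pruitt}, of which $\Phi$ and $K$ are variants. They served as a model for \eqref{eq:weights}.

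The closest earlier results are those of \cite{GH} and \cite{GK}. The idea of a weight on $\Omega^c$ that collapses to the surface measure is due to \cite{GH}. From \cite{GK} we take the product form of the seminorm and the idea of extending by local averages against an exterior measure, which in turn follows Jonsson and Wallin \cite{JW}. The trace estimates rest on Poisson kernel bounds in \cite{GH}, and on Bessel potentials and interpolation in \cite{GK}. We use neither. The work \cite{GK} also covers $d=1$, which we do not.

Du, Tian, Wright and Yu \cite{DTWY} treated the kernels $|h|^{-\beta}\1_{B_\delta}(h)$, uniformly in the horizon $\delta$. Their energy also contains the interactions within the exterior collar, so their trace space differs from ours. Their constants blow up as $\beta\to d$ or $\beta\to d+p$.

General kernels were studied by Foghem and Kassmann \cite{FK} and by Foghem \cite{Fog1,Fog2}. In that generality the trace space carries the quotient norm. In \cite[Theorem 3.5]{Fog2} the quotient norms are shown to converge to the local one along concentrating radial families. Corollary \ref{cor:quot} identifies these norms up to a constant independent of the kernel. To our knowledge no explicit description was available for this class, even for a fixed kernel, $p=2$ and a ball.

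\subsection{Outline}
Section \ref{sec:prelim} collects properties of $\Omega$, $\Phi$ and $K$. Theorem \ref{th:main} and Corollary \ref{cor:frac} are proved in Section \ref{sec:trace}, and Theorem \ref{th:conv} in Section \ref{sec:conv}. Appendix \ref{app} states the classical tools we use.

The main difficulty is that, without scaling conditions, $\Phi$ may be almost constant over long ranges of scales, so sums over dyadic scales are not geometric. In both halves of the proof we therefore compare a local average with all coarser averages at once, using the increments of $\Phi$ as weights.

\section{Preliminaries}\label{sec:prelim}
Throughout, $\Omega$ is $\theta$-regular and $\nu$ satisfies \eqref{A}. The constants in $\lesssim$ and $\asymp$, and the constants $c_1,c_2,\dots$, which are local to each proof, depend only on $d$, $p$ and $\Omega$. \emph{They never depend on $\nu$.} We abbreviate $\|u\|_V:=\|u\|_{\VV}$ and fix the cutoff function $\eta(t):=1\wedge(3-t)_+$.

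\begin{lemma}\label{lem:geo}
There are $c_\star,r_\star\in(0,1)$, depending only on $\Omega$, with the following properties.
\begin{enumerate}[(i)]
\item For $z\in\overline\Omega$ and $0<\ell\le r_\star$ there is a point $z^\ell$ with $|z^\ell-z|=\ell$ and $B_{c_\star\ell}(z^\ell)\subset\Omega$.
\item $|\{x\in B_r(z)\mid d_x\le t\}|\lesssim r^{d-\theta}t^\theta$ for $z\in\BR^d$ and $0<t\le r$.
\item $|\{x\in B_r(\xi)\setminus\Omega\mid c_\star t\le d_x\le t\}|\gtrsim r^{d-\theta}t^\theta$ for $\xi\in\partial\Omega$ and $0<t\le r\le R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $c_\star:=\varepsilon_0/4$. By (D1), distinct components of $\Omega$ have distance at least $\delta_0$, so there are finitely many. Choose $r_\star<\delta_0/2$ such that each of them has diameter larger than $4r_\star$.

(i) If $z\in\Omega$, there is $y\in\Omega$ with $|y-z|=2\ell$. The arc from (D1) contains a point $z^\ell$ with $|z^\ell-z|=\ell$, and $d_{z^\ell}\ge\varepsilon_0\ell/2$. For $z\in\partial\Omega$ we pass to the limit.

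(ii) For $t>R$ the set has measure $\lesssim t^d$. For $t\le R$, a maximal $t$-separated subset of $\partial\Omega\cap B_{2r}(z)$ has $\lesssim(r/t)^{d-\theta}$ points by (D2). The balls of radius $2t$ around them cover the set.

(iii) By (D2), a maximal $t$-separated subset $\{\xi_k\}$ of $\partial\Omega\cap B_{r/2}(\xi)$ has $\gtrsim(r/t)^{d-\theta}$ points. The balls $B_{t/2}(\xi_k)\subset B_r(\xi)$ are disjoint. By (D3), each contains an exterior ball of radius $c_\star t$ on which $d_x\ge c_\star t$.
\end{proof}

By (ii), $\partial\Omega$ is a Lebesgue null set, and we ignore it in Lebesgue integrals. We need two more scale functions,
\[
N(r):=\nu(\{|h_1|>r\})=\Phi(r)-K(r),\qquad\Psi(r):=r\,\Phi(r)^{1/p}.
\]

\begin{lemma}\label{lem:scale}
Let $0<r\le t$.
\begin{enumerate}[(i)]
\item $\Phi$ is nonincreasing, $\Psi$ is nondecreasing, and for every $\beta>0$
\[
\Phi(r)-\Phi(t)=p\int_r^tK(\tau)\frac{\mathrm d\tau}\tau,\qquad
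\Psi(r)^\beta=\beta\int_0^r\tau^{\beta-1}N(\tau)\Phi(\tau)^{\beta/p-1}\di\tau .
\]
\item $N(r)\le\nu(\{|h|\ge r\})\lesssim N(r/2)\lesssim\Phi(r)$.
\item $K(r)\asymp\int\min\{(|h|/r)^p,\,r/|h|\}\,\nu(\mathrm dh)$. In particular, $(r/t)^pK(r)\lesssim K(t)\lesssim(t/r)K(r)$.
\item $F(t)\lesssim(r/t)^{\beta_0}F(r)$, where $\beta_0:=d-1-(2\theta-p)_+>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first formula, and the second one for $\beta=p$, follow from Fubini's theorem. They give the monotonicity and $\Psi(0+)=0$. The chain rule gives the second formula for all $\beta$.

(ii) A fixed portion of each sphere of radius at least $r$ around the origin lies in $\{|h_1|>r/2\}$. Moreover, $N(r/2)\le\Phi(r/2)\le2^p\Phi(r)$.

(iii) By rotation invariance $K(r)=\int k(r/|h|)\,\nu(\mathrm dh)$, where $k(a):=\fint_{S^{d-1}}\1_{\{|\omega_1|\le a\}}|\omega_1/a|^p\di\omega$. Since $d\ge2$, the law of $\omega_1$ has a density comparable to $1$ on $[-\frac12,\frac12]$. Hence $k(a)\asymp\min\{a,a^{-p}\}$.

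(iv) Let $M:=t/r$. By (i) and (iii), $\Phi(r)\lesssim\Phi(t)+MK(r)$. Using $K(t)\lesssim MK(r)$ and $K(t)\le\Phi(t)$, we get $K(t)\Phi(r)\lesssim MK(r)\Phi(t)$. Therefore
\[
\frac{F(t)}{F(r)}\lesssim M^{1-d}\Big(\frac{\Phi(r)}{\Phi(t)}\Big)^{2\alpha-1}.
\]
It remains to note that $1\le\Phi(r)/\Phi(t)\le M^p$ and $2\theta-p<1$.
\end{proof}

Thus $\Phi$, $\Psi$, $K$ and $F$ change by at most a constant factor when the argument does, and $\Phi\asymp1$ on every fixed compact subset of $(0,\infty)$. We use this without comment.

We now introduce dyadic notation. For integers $j\ge0$ let $r_j:=2^{-j}R$ and $\Phi_j:=\Phi(r_j)$. Set
\begin{align*}
K_0&:=\Phi_0, & U_0&:=\BR^d, & J_0&:=\{|h|>r_3\},\\
K_j&:=\Phi_j-\Phi_{j-1}, & U_j&:=\{x\in\BR^d\mid d_x\le r_j\}, & J_j&:=\{r_{j+3}<|h|\le r_{j+2}\}\qquad(j\ge1).
\end{align*}
For $x\notin\partial\Omega$ let $j(x):=\max\{j\mid x\in U_j\}$. Then $\Omega\subset U_1$ and $\mu(x)\asymp\kappa(x)\Phi_{j(x)}^{\alpha-1}$. For $j\ge1$, Lemma \ref{lem:scale} gives $K_j\asymp K(r_j)$. It also gives
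\begin{equation}\label{eq:annuli}
\nu(J_j)\lesssim K_j\quad(j\ge0),\qquad\int_{\{|h|\le r_j\}}\frac{|h|^p}{r_j^p}\,\nu(\mathrm dh)\lesssim K_j\quad(j\ge1).
\end{equation}
We have $\sum_{i\le k}K_i=\Phi_k$. Comparison with integrals yields
\begin{equation}\label{eq:sums}
\sum_{i\le k}K_i\Phi_i^{-\beta}\le\frac{\Phi_k^{1-\beta}}{1-\beta}\quad(0\le\beta<1),\qquad
\sum_{k>i}K_k\Phi_k^{-1-\beta}\le\frac{\Phi_i^{-\beta}}\beta\quad(\beta>0).
\end{equation}
Finally, by Lemma \ref{lem:geo} (i) there is $c_0=c_0(\Omega)>0$ such that the sets
\[
\Sigma_j:=\{z\in\Omega\mid c_0r_j<d_z\le4r_j\},\qquad W_j(x):=\Sigma_j\cap B_{3r_j}(x)
\]
satisfy $|W_j(x)|\asymp r_j^d$ for $j\ge1$ and $x\in U_j$. The sets $\Sigma_j$ have bounded overlap.

\section{Trace and Extension}\label{sec:trace}
We first estimate the exterior weights and then the oscillation of a function inside $\Omega$. After that we prove Theorem \ref{th:main}.

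\subsection{Estimates for the weights}
For $d_x\le r\le R$ let
\[
Z(x,r):=\int_{\Omega^c}\eta\Big(\frac{|y-x|}r\Big)\,d_y^{p-\theta}\,(\kappa(y)+1)\di y .
\]

\begin{lemma}\label{lem:weights}
The following estimates hold.
\begin{enumerate}[(i)]
\item $\kappa(x)\lesssim N(d_x/2)$ and $\kappa(x)\gtrsim\nu(\{2d_x/c_\star\le|h|\le r_\star\})$ for $x\notin\overline\Omega$.
\item $\mu(\{x\in B_r(z)\mid d_x\le r\})\lesssim r^d\Phi(r)^\alpha$ for $z\in\BR^d$ and $0<r\le10R$. Moreover, $\mu(\Omega^c)\lesssim1$.
\item $Z(x,r)\gtrsim r^{d-\theta}\Psi(r)^p=r^d\Phi(r)^\alpha\Psi(r)^{p-\theta}$ for $d_x\le r\le R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi$ denote a point of $\partial\Omega$ nearest to $x$.

(i) The upper bound follows from Lemma \ref{lem:scale} (ii). If $2d_x/c_\star\le\ell\le r_\star$ and $|h-(\xi^\ell-\xi)|<c_\star\ell/2$, then $x+h\in B_{c_\star\ell}(\xi^\ell)\subset\Omega$. These $h$ cover a fixed portion of the sphere $\{|h|=\ell\}$.

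(ii) Decompose the set into the layers $\{t_{k+1}<d_x\le t_k\}$, where $t_k:=2^{-k}r$. By (i), Lemma \ref{lem:geo} (ii) and Lemma \ref{lem:scale} (i), its measure is bounded by a constant times
\[
r^{d-\theta}\sum_{k\ge0}t_k^\theta N(t_k/4)\Phi(t_k)^{\alpha-1}
\lesssim r^{d-\theta}\int_0^rt^{\theta-1}N(t)\Phi(t)^{\alpha-1}\di t=\frac{r^d\Phi(r)^\alpha}\theta .
\]
In addition, Fubini's theorem gives
\begin{equation}\label{eq:far}
\mu(\{d_x>t\})\lesssim\int_{\Omega^c\cap\{d_x>t\}}\kappa(x)\di x\le|\Omega|\,\nu(\{|h|>t\})\qquad(t>0).
\end{equation}
With $t=R$ we obtain $\mu(\Omega^c)\lesssim1$.

(iii) Since $\nu(\{|h|>r_\star\})\lesssim1$, part (i) shows that $\kappa(y)+1\gtrsim N(2d_y/c_\star)$. Let $S_t$ be the set in Lemma \ref{lem:geo} (iii). The cutoff equals $1$ on $S_t$, and $\int_0^r\1_{S_t}(y)\di t/t\le\log(1/c_\star)$. Hence
\[
Z(x,r)\gtrsim\int_0^r|S_t|\,t^{p-\theta}N(2t/c_\star)\frac{\mathrm dt}t\gtrsim r^{d-\theta}\int_0^rt^{p-1}N(2t/c_\star)\di t\gtrsim r^{d-\theta}\Psi(r)^p.\qedhere
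\]
\end{proof}

\subsection{Interior estimates}
Let $u\in L^p(\Omega)$. We measure the energy of the jumps of length $\ell$ that start in a set $B$ by
\[
e(\ell,B):=\int_{\Omega\cap B}\fint_{S^{d-1}}\1_\Omega(x+\ell\omega)\,|u(x+\ell\omega)-u(x)|^p\di\omega\di x,\qquad e(\ell):=e(\ell,\Omega).
\]
By \eqref{A},
\begin{equation}\label{eq:polar}
\int_{\BR^d}\Big(e(|h|)+(1\wedge|h|^p)\|u\|^p_{L^p(\Omega)}\Big)\nu(\mathrm dh)\lesssim\|u\|_V^p .
\end{equation}
The next lemma replaces spheres by balls, and it is the reason why we need no monotonicity of $\nu$. That monotonicity can be dispensed with for $d\ge2$ was shown by Ponce \cite{Ponce} in the context of compactness. The two lemmas of this subsection also hold for $p=1$.

\begin{lemma}\label{lem:sphere}
For $0<\ell\le\ell_0:=r_\star\wedge(\delta_0/6)$,
\[
\ell^{-d}\int_\Omega\int_{\Omega\cap B_{3\ell}(z)}|u(z)-u(w)|^p\di w\di z\lesssim e(\ell).
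\]
\end{lemma}
\begin{proof}
Let $c_1:=\varepsilon_0c_\star/8$.

\textbf{Step 1.} We claim that there is $c_2\in(0,c_1/2)$ such that, for all $y\in\Omega$ with $d_y\ge c_1\ell$,
\begin{equation}\label{eq:smallball}
\ell^{-d}\int_{B_{c_2\ell}(y)}\int_{B_{c_2\ell}(y)}|u(x)-u(x')|^p\di x'\di x\lesssim e(\ell,B_{2\ell}(y)).
\end{equation}
Let $\omega_1,\dots,\omega_4$ be independent and uniformly distributed on the spherical cap $S^{d-1}\cap B_{c_1/8}((y^\ell-y)/\ell)$. The map $(\omega,\omega')\mapsto\omega+\omega'$ from $S^{d-1}\times S^{d-1}$ to $\BR^d$ is a submersion wherever $\omega\ne\pm\omega'$. Hence the law of $\omega_1+\omega_3$ dominates a positive multiple of the Lebesgue measure on some ball. It follows that the law of $(\omega_1+\omega_3)-(\omega_2+\omega_4)$ dominates a positive multiple of the Lebesgue measure on $B_{2c_2}(0)$ for some $c_2\in(0,c_1/2)$. These constants depend only on $d$ and $c_1$.

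For $x_0\in B_{c_2\ell}(y)$ put $x_k:=x_{k-1}+(-1)^{k-1}\ell\omega_k$. The points $x_0,x_2,x_4$ lie in $B_{c_1\ell}(y)$, and $x_1,x_3$ lie in $B_{c_1\ell}(y^\ell)$. So all five lie in $\Omega\cap B_{2\ell}(y)$. The left-hand side of \eqref{eq:smallball} is bounded by a constant times
\[
\mathbb E\int_{B_{c_2\ell}(y)}|u(x_4)-u(x_0)|^p\di x_0\lesssim\sum_{k=1}^4\mathbb E\int_{B_{c_2\ell}(y)}|u(x_k)-u(x_{k-1})|^p\di x_0 .
\]
The translation $x_0\mapsto x_{k-1}$ in the $k$-th term proves \eqref{eq:smallball}.

\textbf{Step 2.} Fix $\zeta\in\BR^d$ and let $S:=\{y\in\Omega\cap B_{3\ell}(\zeta)\mid d_y\ge c_\star\ell/2\}$. Join $y,y'\in S$ by the arc from (D1), which has length at most $6\ell/\varepsilon_0$. A point $z$ of this arc at distance $t$ from $\{y,y'\}$ satisfies
\[
d_z\ge\max\{\varepsilon_0t/2,\ c_\star\ell/2-t\}\ge c_1\ell .
\]
Let $\bar u(z)$ be the mean of $u$ over $B_{c_2\ell/2}(z)$. We traverse the arc in boundedly many steps of length at most $c_2\ell/2$ and apply \eqref{eq:smallball} to each step. This gives
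\[
|\bar u(y)-\bar u(y')|^p\lesssim\ell^{-d}e(\ell,B_{c_3\ell}(\zeta)),\qquad c_3:=5+6/\varepsilon_0 .
\]
The set $S$ is covered by boundedly many balls $B_{c_2\ell/2}(y)$ with $y\in S$. Using \eqref{eq:smallball} again, we find $a\in\BR$ with $\int_S|u-a|^p\lesssim e(\ell,B_{c_3\ell}(\zeta))$.

\textbf{Step 3.} If $z\in\Omega\cap B_{2\ell}(\zeta)$, then $z+\ell\omega\in S$ for all $\omega$ in a cap of fixed size around $(z^\ell-z)/\ell$. Thus
\[
|u(z)-a|^p\lesssim\fint_{S^{d-1}}\1_S(z+\ell\omega)\big(|u(z)-u(z+\ell\omega)|^p+|u(z+\ell\omega)-a|^p\big)\di\omega .
\]
Integrating in $z$, we obtain
\[
\ell^{-d}\iint_{(\Omega\cap B_{2\ell}(\zeta))^2}|u(z)-u(w)|^p\di w\di z\lesssim\int_{\Omega\cap B_{2\ell}(\zeta)}|u-a|^p\lesssim e(\ell,B_{c_3\ell}(\zeta)).
\]
Now integrate over $\zeta\in\BR^d$. Two points with $|z-w|<3\ell$ lie in $B_{2\ell}(\zeta)$ for all $\zeta$ in a ball of radius $\ell/2$. The lemma follows.
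\end{proof}

\begin{lemma}\label{lem:split}
For every $\ell>0$ there is $v\in W^{1,p}(\BR^d)$ with
\[
\|u-v\|^p_{L^p(\Omega)}+\ell^p\|v\|^p_{W^{1,p}(\BR^d)}\lesssim e(\ell)+(1\wedge\ell^p)\|u\|^p_{L^p(\Omega)} .
\]
\end{lemma}
\begin{proof}
For $\ell>\ell_0$ take $v=0$. For $\ell\le\ell_0$ we use the standard mollification
\[
v(z):=\frac{\int_\Omega\eta(|z-w|/\ell)\,u(w)\di w}{\int_\Omega\eta(|z-w|/\ell)\di w},\qquad z\in\Omega .
\]
The denominator is $\asymp\ell^d$ by Lemma \ref{lem:geo} (i). Hence $v$ is Lipschitz, $\|v\|_{L^p(\Omega)}\lesssim\|u\|_{L^p(\Omega)}$, and
\[
|u(z)-v(z)|+\ell|\nabla v(z)|\lesssim\ell^{-d}\int_{\Omega\cap B_{3\ell}(z)}|u(w)-u(z)|\di w\quad\text{for a.e. }z\in\Omega .
\]
Apply Jensen's inequality and Lemma \ref{lem:sphere}, and extend $v$ to $\BR^d$ by Theorem \ref{th:jones}.
\end{proof}

For $z\in\Omega$ and $i\ge1$ let
\[
Q_0(z):=|u(z)|^p,\qquad Q_i(z):=r_i^{-d}\int_{\Omega\cap B_{8r_i}(z)}|u(z)-u(w)|^p\di w .
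\]
For $i\ge0$ put $\Theta_i(u):=\int_{\Omega\cap\{d_z\le4r_i\}}Q_i(z)\di z$.

\begin{proposition}\label{prop:interior}
We have $\sum_{i\ge0}K_i\,\Theta_i(u)\lesssim\|u\|_V^p$.
\end{proposition}
\begin{proof}
Clearly $\Theta_i(u)\lesssim\|u\|^p_{L^p(\Omega)}$ for all $i$, which settles the term $i=0$. We next show
\begin{equation}\label{eq:carleson}
\sum_{i\ge1}r_i^{-p}\,\Theta_i(v)\lesssim\|\nabla v\|_{L^p(\BR^d)}^p\quad\text{for }v\in W^{1,p}(\BR^d).
\end{equation}
Let $\Xi_i$ be a maximal $r_i$-separated subset of $\partial\Omega$. Every pair $(z,w)$ occurring in $\Theta_i$ lies in a ball $B=B_{14r_i}(\xi)$ with $\xi\in\Xi_i$. Let $q:=1\vee\frac{dp}{d+p}<p$ and let $\mathcal M$ be the Hardy--Littlewood maximal operator. The Sobolev--Poincar\'e inequality \eqref{eq:SP} gives
\[
r_i^{-p-d}\int_B\int_B|v(z)-v(w)|^p\di w\di z\lesssim r_i^d\Big(\fint_B|\nabla v|^q\Big)^{p/q}\lesssim\int_{W_i(\xi)}\big(\mathcal M|\nabla v|^q\big)^{p/q}.
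\]
The sets $W_i(\xi)$ with $i\ge1$ and $\xi\in\Xi_i$ have bounded overlap, and $\mathcal M$ is bounded on $L^{p/q}(\BR^d)$. This proves \eqref{eq:carleson}.

Fix $\ell>0$ and take $v$ from Lemma \ref{lem:split}. Then $\Theta_i(u)\lesssim\|u-v\|^p_{L^p(\Omega)}+\Theta_i(v)$, so
\[
\sum_{i\ge1}\min\Big\{\frac{\ell^p}{r_i^p},\frac{r_i}\ell\Big\}\Theta_i(u)\lesssim\|u-v\|^p_{L^p(\Omega)}+\ell^p\|\nabla v\|^p_{L^p(\BR^d)}\lesssim e(\ell)+(1\wedge\ell^p)\|u\|^p_{L^p(\Omega)} .
\]
Put $\ell=|h|$ and integrate against $\nu$. Lemma \ref{lem:scale} (iii) and \eqref{eq:polar} finish the proof.
\end{proof}

\subsection{Trace and extension operators}
The following discrete inequality of Hardy type replaces the usual telescoping over dyadic scales.

\begin{lemma}\label{lem:hardy}
Let $a_0,\dots,a_j\in\BR$, $H_k:=\sum_{l\le k}K_l|a_k-a_l|^p$ and $\beta:=(1-\alpha)/2$. Then
\[
|a_j-a_i|^p\lesssim\sum_{k=i}^j\Big(\frac{\Phi_k}{\Phi_i}\Big)^\beta\frac{H_k}{\Phi_k}\quad(i\le j),\qquad
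\sum_{i\le j}K_i\Phi_i^{-\alpha}|a_j-a_i|^p\lesssim\sum_{k\le j}\Phi_k^{-\alpha}H_k .
\]
\end{lemma}
\begin{proof}
Let $b_k:=\Phi_k^{-1}\sum_{l\le k}K_la_l$ and $f_k:=|a_k-b_k|$. Jensen's inequality gives $f_k^p\le H_k/\Phi_k$. For $k\ge1$ we have $\Phi_{k-1}(b_k-b_{k-1})=K_k(a_k-b_k)$ and $\Phi_k\le2^p\Phi_{k-1}$. Hence
\[
|a_j-a_i|\le f_i+f_j+2^p\sum_{i<k\le j}\frac{K_k}{\Phi_k}f_k .
\]
By H\"older's inequality, \eqref{eq:sums} and $K_k\le\Phi_k$,
\[
\Big(\sum_{i<k\le j}\frac{K_k}{\Phi_k}f_k\Big)^p\le\Big(\sum_{k>i}K_k\Phi_k^{-1-\frac\beta{p-1}}\Big)^{p-1}\sum_{i<k\le j}\frac{K_k}{\Phi_k}\Phi_k^\beta f_k^p\lesssim\sum_{i<k\le j}\Big(\frac{\Phi_k}{\Phi_i}\Big)^\beta f_k^p .
\]
This proves the first estimate. The second follows from it, since $\sum_{i\le k}K_i\Phi_i^{-\alpha-\beta}\lesssim\Phi_k^{1-\alpha-\beta}$ by \eqref{eq:sums}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:main} (1)}]
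Let $u\in\VV$. Set $a_0:=0$ and $a_j(x):=\fint_{W_j(x)}u$ for $j\ge1$, $x\in U_j$. On $U_j$ let $H_j:=\sum_{i\le j}K_i|a_j-a_i|^p$. Note that $H_0=0$.

\textbf{Step 1: The averages.} For $j\ge1$, $i\le j$ and $x\in U_j$, Jensen's inequality gives
\[
|a_j(x)-a_i(x)|^p\lesssim r_j^{-d}\int_{W_j(x)}Q_i(z)\di z .
\]
The set $U_j\cap B_{3r_j}(z)$ has Lebesgue measure $\lesssim r_j^d$, and its $\mu$-measure is $\lesssim r_j^d\Phi_j^\alpha$ by Lemma \ref{lem:weights} (ii). Fubini's theorem, the bounded overlap of the sets $\Sigma_j$ and Proposition \ref{prop:interior} yield
\begin{equation}\label{eq:H}
\sum_{j\ge1}\Big(\int_{U_j}H_j\di x+\Phi_j^{-\alpha}\int_{U_j}H_j\di\mu\Big)\lesssim\sum_{i\ge0}K_i\sum_{j\ge i\vee1}\int_{\Sigma_j}Q_i\di z\lesssim\|u\|_V^p .
\end{equation}

\textbf{Step 2: Crossing the boundary.} Let $x\in\Omega^c$, $h\in J_i$ and $z:=x+h\in\Omega$. Then $d_x,d_z\le|h|$, so $x,z\in U_i$ and $i\le j(x)$. Moreover $|u(z)-a_i(x)|^p\lesssim Q_i(z)$. Therefore
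\[
|u(x)-a_{j(x)}(x)|^p\lesssim|u(x)-u(z)|^p+Q_i(z)+|a_i(x)-a_{j(x)}(x)|^p .
\]
We integrate over all such $(x,h)$ and sum over $i$. By the symmetry of $\nu$, \eqref{eq:annuli} and \eqref{eq:H},
\begin{equation}\label{eq:cross}
\int_{\Omega^c}|u(x)-a_{j(x)}(x)|^p\kappa(x)\di x\lesssim[u]_\nu^p+\sum_{i\ge0}K_i\Theta_i(u)+\int_{\Omega^c}H_{j(x)}(x)\di x\lesssim\|u\|_V^p .
\end{equation}

\textbf{Step 3: The $L^p$-part.} For $x\in\Omega^c$ and $j=j(x)$, \eqref{eq:sums} and Lemma \ref{lem:hardy} give
\[
\sum_{i\le j}K_i\Phi_i^{-\alpha}|u(x)-a_i(x)|^p\lesssim\Phi_j^{1-\alpha}|u(x)-a_j(x)|^p+\sum_{k\le j}\Phi_k^{-\alpha}H_k(x).
\]
Integrate against $\mu$ and recall that $\Phi_{j(x)}^{1-\alpha}\mu(x)\asymp\kappa(x)$. By \eqref{eq:H} and \eqref{eq:cross},
\begin{equation}\label{eq:T}
\sum_{i\ge0}K_i\Phi_i^{-\alpha}\int_{U_i}|u-a_i|^p\di\mu\lesssim\|u\|_V^p .
\end{equation}
The term $i=0$ is comparable to $\|\Tr u\|^p_{L^p(\mu)}$.

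\textbf{Step 4: The seminorm.} The pairs with $\rho(x,y)>r_1$ contribute $\lesssim\|\Tr u\|^p_{L^p(\mu)}$, because there $F(\rho)\lesssim1$, and $\mu(\Omega^c)\lesssim1$. Let $i\ge1$ and $r_{i+1}<\rho(x,y)\le r_i$. Then $x,y\in U_i$, $|x-y|<r_i$ and $F(\rho)\asymp K_ir_i^{-d}\Phi_i^{-2\alpha}$. Estimating $|a_i(x)-a_i(y)|^p$ by Jensen's inequality, we get
\[
|u(x)-u(y)|^p\lesssim|u(x)-a_i(x)|^p+|u(y)-a_i(y)|^p+r_i^{-d}\int_{W_i(x)}Q_i(z)\di z .
\]
By Lemma \ref{lem:weights} (ii), these pairs contribute at most a constant times
\[
K_i\Phi_i^{-\alpha}\int_{U_i}|u-a_i|^p\di\mu+K_i\Theta_i(u).
\]
The sum over $i$ is bounded by \eqref{eq:T} and Proposition \ref{prop:interior}.
\end{proof}

For $g\in\TT$ we define $\Ext g:=g$ on $\Omega^c$ and
\begin{equation}\label{eq:ext}
\Ext g(z):=\frac1{Z(z,d_z)}\int_{\Omega^c}\eta\Big(\frac{|y-z|}{d_z}\Big)\,g(y)\,d_y^{p-\theta}\kappa(y)\di y,\qquad z\in\Omega .
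\end{equation}
On $\{d_y\le3R\}$ we have $d_y^{p-\theta}\kappa(y)\asymp\Psi(d_y)^{p-\theta}\mu(y)\lesssim\mu(y)$. So the integrals are finite and $\Ext$ is a well defined linear map. The summand $1$ in the definition of $Z$ matters when $\kappa$ is small near $\partial\Omega$.

\begin{proof}[\textbf{Proof of Theorem \ref{th:main} (2) and (3)}]
Part (3) holds by definition. Let $u:=\Ext g$.

\textbf{Step 1: The extension as an average.} Let $X$ be the disjoint union of two copies of $\Omega^c$. Distances and balls in $X$ refer to the underlying points of $\BR^d$. We define a function $G$ and measures $m,m'$ on $X$ by
\begin{align*}
G&=g, & m&=\mu, & m'&=d_y^{p-\theta}\kappa(y)\di y &&\text{on the first copy},\\
G&=0, & m&=\lambda:=\Phi(d_y\wedge R)^{\alpha-1}\di y, & m'&=d_y^{p-\theta}\di y &&\text{on the second copy}.
\end{align*}
Then $m'\asymp\Psi(d_y)^{p-\theta}m$ on $\{d_y\le3R\}$. Moreover,
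\begin{equation}\label{eq:lambda}
\lambda(\{y\in B_r(z)\mid d_y\le r\})\lesssim r^d\Phi(r)^{\alpha-1}\lesssim r^d\Phi(r)^\alpha\qquad(r\le10R).
\end{equation}
For $d_x\le r\le r_1$ let $A(x,r)$ be the mean of $G$ with respect to the probability measure $Z(x,r)^{-1}\eta(|y-x|/r)\,m'(\mathrm dy)$. Then $u(z)=A(z,d_z)$ for $z\in\Omega$. Set $A_0:=0$ and $A_j(x):=A(x,r_j)$ for $j\ge1$, $x\in U_j$.

For $j\ge1$ and $x\in U_j$ let
\[
P_{j,x}(\mathrm dy):=\frac{\1_{B_{4r_j}(x)}(y)}{r_j^d\,\Phi_j^\alpha}\Big(\frac{\Psi(d_y)}{\Psi(r_j)}\Big)^{p-\theta}m(\mathrm dy).
\]
On this ball $d_y\le5r_j$, and hence $\Psi(d_y)\le5\Psi(r_j)$. So $P_{j,x}(X)\lesssim1$ by Lemma \ref{lem:weights} (ii) and \eqref{eq:lambda}. By Lemma \ref{lem:weights} (iii),
\begin{equation}\label{eq:dom}
Z(x',r)^{-1}\1_{B_{4r_j}(x)}\,m'\lesssim P_{j,x}\quad\text{whenever }d_{x'}\le r\text{ and }r_j/4\le r\le2r_j .
\end{equation}

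\textbf{Step 2: Oscillations of $G$.} Let $O_0:=|G|^p$ and $X_0:=X$. For $i\ge1$ let
\[
O_i(y):=\frac1{r_i^d\,\Phi_i^\alpha}\int_{B_{8r_i}(y)}|G(y)-G(y')|^p\,m(\mathrm dy'),\qquad X_i:=\{y\in X\mid d_y\le5r_i\}.
\]
We claim that
\begin{equation}\label{eq:O}
\mathcal O:=\sum_{i\ge0}K_i\Phi_i^{-\alpha}\int_{X_i}O_i\di m\lesssim\|g\|^p_{\TT}.
\end{equation}
The term $i=0$ is comparable to $\|g\|^p_{L^p(\mu)}$. In a term with $i\ge1$, each pair $(y,y')$ has a weight comparable to $F(r_i)$ and satisfies $d_y,d_{y'}\le13r_i$ and $\rho(y,y')\le26r_i$. There are three kinds of pairs.
\begin{itemize}
\item Pairs in the first copy contribute $\lesssim[g]^p_{\TT}$, because $\sum_{i:\,26r_i\ge\rho}F(r_i)\lesssim F(\rho)$ by Lemma \ref{lem:scale} (iv).
\item Pairs in the second copy contribute nothing.
\item Mixed pairs contribute $\lesssim\|g\|^p_{L^p(\mu)}\sum_{i\ge1}K_i\Phi_i^{-1-\alpha}\lesssim\|g\|^p_{L^p(\mu)}$, by \eqref{eq:lambda} and \eqref{eq:sums}.
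\end{itemize}
This proves \eqref{eq:O}. It remains to show that $\|u\|_V^p\lesssim\mathcal O$.

\textbf{Step 3: Comparison of averages.} Let $i\ge1$ and $d_x\vee r_{i+1}\le r\le r_i$. Jensen's inequality and \eqref{eq:dom} give
\begin{equation}\label{eq:E1}
|G(y)-A(x,r)|^p\lesssim O_i(y)\quad\text{if }|y-x|\le5r_i .
\end{equation}
For $j\ge1$, $0\le i\le j$ and $x\in U_j$ put $\Delta_{i,j}(x):=\int O_i\di P_{j,x}$. Let $d_x\vee r_{j+1}\le r\le r_j$ and $x'\in U_i$, and assume $|x-x'|\le r_i$ if $i\ge1$. We average \eqref{eq:E1}, or the identity $|G-A_0|^p=O_0$, over $y$ and obtain
\begin{equation}\label{eq:E2}
|A(x,r)-A_i(x')|^p\lesssim\Delta_{i,j}(x).
\end{equation}
We claim that
\begin{equation}\label{eq:S}
\mathcal S:=\sum_{j\ge1}\sum_{i\le j}K_i\int_{U_j}\Delta_{i,j}(x)\di x\lesssim\mathcal O .
\end{equation}
By Fubini's theorem it suffices to show, for fixed $i\ge0$ and $y\in X_i$, that
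\[
\sum_{j\ge i\vee1,\ 5r_j\ge d_y}s_j^{p-\theta}\,t_j^\theta\lesssim1,\qquad\text{where }s_j:=\frac{\Psi(d_y)}{\Psi(r_j)},\quad t_j:=\Big(\frac{\Phi_i}{\Phi_j}\Big)^{1/p}.
\]
Here $s_j\le5$ and $t_j\le1$, and $s_j/t_j=2^jq$ with a number $q>0$ that does not depend on $j$. Hence $s_j\le2^jq$ and $t_j\le5/(2^jq)$. The $j$-th term is therefore $\lesssim\min\{(2^jq)^{p-\theta},(2^jq)^{-\theta}\}$, and the sum of these minima is bounded uniformly in $q$. This proves \eqref{eq:S}.

\textbf{Step 4: The $L^p$-part and short jumps.} Let $z\in\Omega$ and $j=j(z)\ge1$. By \eqref{eq:E2}, $|u(z)|^p\lesssim\Delta_{0,j}(z)$. Hence $\|u\|^p_{L^p(\Omega)}\lesssim\mathcal S$.

Let $h\in J_i$ with $i\ge j$, so that $|h|\le r_j/4$. Then $z':=z+h\in\Omega$ and $r_j/4\le d_{z'}\le5r_j/4$. The function
\[
\chi(y):=\eta(|y-z'|/d_{z'})-\eta(|y-z|/d_z)
\]
vanishes outside $B_{4r_j}(z)$ and satisfies $|\chi|\lesssim|h|/r_j$. Since $\int\eta(|y-z|/d_z)(G(y)-u(z))\,m'(\mathrm dy)=0$, we have
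\[
u(z')-u(z)=\frac1{Z(z',d_{z'})}\int_X\chi\,\big(G-u(z)\big)\di m' .
\]
By \eqref{eq:dom}, H\"older's inequality and \eqref{eq:E1}, $|u(z')-u(z)|^p\lesssim(|h|/r_j)^p\Delta_{j,j}(z)$. By \eqref{eq:annuli}, these pairs $(z,h)$ contribute $\lesssim\mathcal S$ to $[u]_\nu^p$.

\textbf{Step 5: Long jumps.} Let $z\in\Omega$ and $h\in J_i$ with $i<j(z)$. Then $x:=z+h\in U_i$, and \eqref{eq:E2} gives
\[
|u(z)-u(x)|^p\lesssim\Delta_{i,j(z)}(z)+|u(x)-A_i(x)|^p .
\]
The first term contributes $\lesssim\mathcal S$ by \eqref{eq:annuli}. The second contributes at most $\int_{\BR^d}I(x)\di x$, where
\[
I(x):=\sum_{i\le j(x)}\kappa_i(x)\,|u(x)-A_i(x)|^p,\qquad\kappa_i(x):=\nu(\{h\in J_i\mid x-h\in\Omega\})\lesssim K_i .
\]
For $x\in\Omega$ we have $I(x)\lesssim\sum_{i\le j(x)}K_i\Delta_{i,j(x)}(x)$ by \eqref{eq:E2}. Thus $\int_\Omega I\lesssim\mathcal S$.

Now let $x\in\Omega^c$ and $j=j(x)$. We insert $A_k(x)$ and average over $k\le j$ with the weights $K_k/\Phi_j$, which sum to $1$. Since $\sum_i\kappa_i(x)=\kappa(x)$,
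\[
I(x)\lesssim\frac{\kappa(x)}{\Phi_j}\sum_{k\le j}K_k|g(x)-A_k(x)|^p+\sum_{i,k\le j}\frac{K_iK_k}{\Phi_j}|A_k(x)-A_i(x)|^p .
\]
In the first sum we use $\kappa(x)/\Phi_j\asymp\mu(x)\Phi_j^{-\alpha}\le\mu(x)\Phi_k^{-\alpha}$ and \eqref{eq:E1}, viewing $x$ as a point of the first copy. The second sum is symmetric in $i$ and $k$, so it is twice the sum over $i<k$. There we use $K_k\le\Phi_j$ and \eqref{eq:E2}. We obtain
\[
I(x)\lesssim\sum_{k\le j}K_k\Phi_k^{-\alpha}O_k(x)\,\mu(x)+\sum_{i<k\le j}K_i\Delta_{i,k}(x).
\]
Hence $\int_{\Omega^c}I\lesssim\mathcal O+\mathcal S$. Together with \eqref{eq:O} and \eqref{eq:S}, this completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:frac}}]
By scaling $\Phi(r)=r^{-sp}$, and so $K(r)=-r\Phi'(r)/p=s\,r^{-sp}$. This gives the formula for $F$. The formula for $\mu$ amounts to
\[
\int_\Omega\frac{\mathrm dz}{|x-z|^{d+sp}}\asymp(1+d_x)^{1-d}\int_{d_x}^{d_x+1}t^{-1-sp}\di t .
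\]
Let $c_1:=c_\star r_\star/4$. If $d_x\ge c_1$, both sides are comparable to $(1+d_x)^{-d-sp}$. Let $d_x<c_1$. The upper bound follows from $\Omega\subset\{d_x\le|z-x|\le d_x+R\}$ and the monotonicity of the integrand. By Lemma \ref{lem:weights} (i) and a substitution, the left-hand side is $\gtrsim\int_{d_x}^{2c_1}t^{-1-sp}\di t$. This integral is $\gtrsim1$, while the integral from $2c_1$ to $d_x+1$ is $\lesssim1$. The lower bound follows.
\end{proof}

For $p=1$ and Lipschitz sets the seminorm is not needed, just as in the classical case. For the fractional kernel with $s\ge s_\star$, the following trace estimate is due to \cite{GK}.

\begin{proposition}\label{prop:p1}
Let $\Omega$ be a bounded Lipschitz open set and let $\nu$ satisfy \eqref{A} with $p=1$. Then $\|\Tr u\|_{L^1(\Omega^c,\kappa)}\le C(d,\Omega)\|u\|_{V^1_\nu(\Omega\,|\,\BR^d)}$. Extension by zero is an isometric right inverse of $\Tr$ on $L^1(\Omega^c,\kappa)$.
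\end{proposition}
\begin{proof}
The second claim is immediate from the definitions. For the first,
\[
\int_{\Omega^c}|u|\kappa\di x\le[u]_\nu+\int_{\BR^d}\int_{\Omega\cap\{d_z\le|h|\}}|u(z)|\di z\,\nu(\mathrm dh).
\]
For $v\in W^{1,1}(\BR^d)$ we have $\int_{\Omega\cap\{d_z\le\ell\}}|v|\lesssim\ell\|v\|_{W^{1,1}(\BR^d)}$. This is trivial for large $\ell$. For small $\ell$, the set meets each vertical line of a Lipschitz chart in length $\lesssim\ell$, and $|v|\le\int_\BR|\partial_dv|\di x_d$ on almost every such line. Now Lemma \ref{lem:split} and \eqref{eq:polar} give the claim.
\end{proof}

\subsection{Abstract trace space}
The trace norm in \cite{FK,Fog1,Fog2} is, up to the normalization of the energy, the quotient norm
\[
\|g\|_{T^p_\nu(\Omega^c)}:=\inf\{\|u\|_{\VV}\mid u=g\text{ on }\Omega^c\}.
\]

\begin{corollary}\label{cor:quot}
In the setting of Theorem \ref{th:main}, every measurable $g:\Omega^c\to\BR$ satisfies
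\[
C^{-1}\|g\|_{\TT}\le\|g\|_{T^p_\nu(\Omega^c)}\le C\|g\|_{\TT}.
\]
\end{corollary}
\begin{proof}
For the lower bound apply Theorem \ref{th:main} (1) to every extension of $g$. For the upper bound use $\Ext g$.
\end{proof}

\section{Convergence of trace spaces}\label{sec:conv}
In this section $\Omega$ and $\nu_n$ are as in Theorem \ref{th:conv}, so $\theta=1$ and $\alpha=1/p$. The index $n$ marks the functions associated with $\nu_n$. By \eqref{A},
\[
|r^p\Phi_n(r)-1|\le|r^p-1|\,\nu_n(\{|h|>r\wedge1\}),
\]
and $K_n=\Phi_n-N_n$. Hence, locally uniformly in $r\in(0,\infty)$,
\begin{equation}\label{eq:limits}
\Psi_n(r)\to1,\qquad F_n(r)\to r^{-d-p+2}.
\end{equation}
The next lemma extends \cite[Lemma 4.1]{GH} and its Lipschitz version in \cite{GK} to general measures.

\begin{lemma}\label{lem:weak}
The measures $\mu_n$ converge weakly to the surface measure $\sigma$.
\end{lemma}
\begin{proof}
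By \eqref{eq:far}, $\mu_n(\{d_x>t\})\to0$ for every $t>0$. Using a partition of unity, it suffices to test with a continuous function $f$ supported in a small cylinder in which $\Omega=\{x_d<\phi(x')\}$ with $\phi$ Lipschitz. Let $b(x'):=(1+|\nabla\phi(x')|^2)^{1/2}$ and write the exterior points of the cylinder as $x=(x',\phi(x')+b(x')\tau)$ with $\tau>0$. Then $d_x\asymp\tau$ and
\[
\int f\di\mu_n=\int b(x')\int_0^\infty f(x)\mu_n(x)\di\tau\di x' .
\]
Let $w_n:=N_n\Phi_n^{1/p-1}$. By Lemma \ref{lem:scale} (i) and \eqref{eq:limits}, $\int_0^tw_n=\Psi_n(t)\to1$ for every $t>0$. So $w_n$ is an approximate identity on bounded intervals. For fixed $c,t>0$ the same lemma shows that
\begin{equation}\label{eq:domination}
\sup_n\int_0^tN_n(c\tau)\Phi_n(\tau)^{1/p-1}\di\tau<\infty .
\end{equation}
By Lemma \ref{lem:weights} (i), the inner integrals above are therefore bounded uniformly in $n$ and $x'$. It remains to show that they converge to $f(\xi)$, where $\xi:=(x',\phi(x'))$, whenever $\phi$ is differentiable at $x'$.

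Let $\mathbb H$ be the open tangent half-space of $\Omega$ at $\xi$. Then $\dist(x,\mathbb H)=\tau$ and $2\nu_n(\mathbb H-x)=N_n(\tau)$. Fix $\varepsilon\in(0,\frac12)$. There is $t\in(0,1\wedge\frac R2)$ such that the following holds for $\tau\le t$.
\begin{enumerate}[(a)]
\item $|d_x/\tau-1|\le\varepsilon$.
\item For $\ell\le t$, the fractions of the sphere $\partial B_\ell(x)$ that lie in $\Omega$ and in $\mathbb H$ differ by at most $\varepsilon\1_{\{\ell\ge\tau/2\}}$.
\end{enumerate}
Indeed, $(\Omega\triangle\mathbb H)\cap B_r(\xi)$ lies within distance $o(r)$ of $\partial\mathbb H$ as $r\to0$, which gives (a). For $\ell<\tau/2$ both fractions in (b) vanish. For $\ell\ge\tau/2$ the sphere lies in $B_{(2b(x')+2)\ell}(\xi)$, and a slab of width $o(\ell)$ covers a fraction $o(1)$ of it because $d\ge2$.

By (b), rotation invariance and Lemma \ref{lem:scale} (ii),
\[
|2\kappa_n(x)-N_n(\tau)|\lesssim\varepsilon N_n(\tau/4)+\nu_n(\{|h|>t\}).
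\]
By (a) and Lemma \ref{lem:scale} (i), $|\Phi_n(d_x)/\Phi_n(\tau)-1|\lesssim\varepsilon$. With \eqref{eq:domination} we conclude that
\[
\limsup_{n\to\infty}\int_0^t|\mu_n(x)-w_n(\tau)|\di\tau\lesssim\varepsilon .
\]
For $\tau>t$ we have $\mu_n(x)\to0$ uniformly. Since $\varepsilon$ is arbitrary, the inner integral converges to $f(\xi)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:conv}}]
We follow the scheme of \cite[Section 4.1]{GH}. First let $u\in C_c^\infty(\BR^d)$. The convergence of the $L^p$-norms follows from Lemma \ref{lem:weak}.

For small $t>0$ we split the integrand of the seminorm by means of the factors $1-\eta(\rho/t)$ and $\eta(\rho/t)$. By \eqref{eq:limits} and the weak convergence of $\mu_n\otimes\mu_n$ to $\sigma\otimes\sigma$, the first part converges to
\[
\int_{\partial\Omega}\int_{\partial\Omega}\frac{|u(x)-u(y)|^p}{|x-y|^{d+p-2}}\Big(1-\eta\Big(\frac{|x-y|}t\Big)\Big)\sigma(\mathrm dx)\,\sigma(\mathrm dy).
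\]
As $t\to0$, this increases to the asserted limit.

For the second part, cover $U_i$ by $\lesssim r_i^{1-d}$ balls of radius $2r_i$. Lemma \ref{lem:weights} (ii) gives $\mu_n(U_i)\lesssim r_i\Phi_n(r_i)^{1/p}$. Hence the pairs with $r_{i+1}<\rho\le r_i$ contribute at most a constant times
\[
\|\nabla u\|_\infty^p\,r_i^p\,F_n(r_i)\,r_i^{d+1}\Phi_n(r_i)^{2/p}=\|\nabla u\|^p_\infty\,r_i^{p+1}K_n(r_i)\lesssim\|\nabla u\|_\infty^p\,r_i .
\]
So the second part is $\lesssim t\|\nabla u\|^p_\infty$, uniformly in $n$. This proves the theorem for $u\in C_c^\infty(\BR^d)$.

For $u\in W^{1,p}(\BR^d)$ we have $\|u(\cdot+h)-u\|_{L^p(\BR^d)}\lesssim(1\wedge|h|)\|u\|_{W^{1,p}(\BR^d)}$. By Theorem \ref{th:main} (1), it follows that $\|\Tr u\|_{\mathscr T^p_{\nu_n}(\Omega^c)}\lesssim\|u\|_{W^{1,p}(\BR^d)}$ uniformly in $n$. The map $\gamma:W^{1,p}(\Omega)\to W^{1-1/p,p}(\partial\Omega)$ is bounded by \cite{Gag}. The general case now follows from the density of $C_c^\infty(\BR^d)$.
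\end{proof}

\appendix
\section{Classical tools}\label{app}

\begin{theorem}[{\cite[Theorem 1]{Jones}}]\label{th:jones}
Let $\Omega$ be a bounded open set satisfying (D1) and let $1\le p<\infty$. There is a bounded linear extension operator $W^{1,p}(\Omega)\to W^{1,p}(\BR^d)$.
\end{theorem}

Jones states this for connected sets. In general $\Omega$ has finitely many components at positive distance from each other, and their extensions are combined by cutoff functions.

We also use the boundedness of the maximal operator on $L^r(\BR^d)$ for $r>1$, and the Sobolev--Poincar\'e inequality: if $B\subset\BR^d$ is a ball of radius $r$, $q=1\vee\frac{dp}{d+p}$ and $v\in W^{1,p}(B)$, then
\begin{equation}\label{eq:SP}
\Big(\fint_B\Big|v-\fint_Bv\Big|^p\Big)^{1/p}\le C(d,p)\,r\,\Big(\fint_B|\nabla v|^q\Big)^{1/q}.
\end{equation}

\end{document}
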